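# Stable light bullets of arbitrary energy and vorticity in Bessel lattices with spatially modulated nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine analytically how much energy a stable light bullet can carry in a deep Bessel lattice whose Kerr coefficient is modulated out of phase with the linear index. For the zero-order lattice with depth $p$ and modulation depth $\sigma$, we prove matching upper and lower bounds of order $p^{1/4}/[1+(1-\sigma)p^{1/2}]$. Full modulation therefore makes the maximum energy grow without limit as the lattice deepens. We also prove that deep higher-order lattices, where only unstable vortex bullets had been found, support linearly stable bullets of any prescribed topological charge and energy, and we obtain their instability threshold in closed form. An added parabolic index profile makes these vortices nonlinearly stable over infinite distances.

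## References and links

1. B. A. Malomed, D. Mihalache, F. Wise, and L. Torner, J. Opt. B **7**, R53 (2005).
2. D. Mihalache et al., Phys. Rev. Lett. **95**, 023902 (2005).
3. Y. V. Kartashov, B. A. Malomed, and L. Torner, Rev. Mod. Phys. **83**, 247 (2011).
4. F. Ye, Y. V. Kartashov, B. Hu, and L. Torner, "Light bullets in Bessel optical lattices with spatially modulated nonlinearity," arXiv:0906.3684.
5. J. Bellazzini, N. Boussaïd, L. Jeanjean, and N. Visciglia, arXiv:1607.00739.
6. Y. Hong and S. Jin, arXiv:2107.05185 and arXiv:2204.12328.
7. B. A. Malomed, "Multidimensional solitons: Well-established results and novel findings," arXiv:1603.04097.
8. C. F. Sánchez, Á. Paredes, H. Michinel, B. A. Malomed, and J. R. Salgueiro, Phys. Rev. Lett. **136**, 033802 (2026).
9. J. R. Salgueiro, C. F. Sánchez, B. A. Malomed, Á. Paredes, and H. Michinel, arXiv:2610.26289.
10. A. Paul, A. P. Lara, G. P. Agrawal, and S. Roy, arXiv:2608.30732.
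11. L. Dong, M. Fan, and B. A. Malomed, arXiv:2308.11343.
12. R. Kanamoto, H. Saito, and M. Ueda, Phys. Rev. A **68**, 043619 (2003).
13. V. E. Zakharov and A. M. Rubenchik, Sov. Phys. JETP **38**, 494 (1974).
14. F. Rousset and N. Tzvetkov, J. Math. Pures Appl. **90**, 550 (2008); Y. Yamazaki, arXiv:1505.00421.
15. T. Cazenave, *Semilinear Schrödinger Equations* (AMS, 2003); P. Antonelli, R. Carles, and J. Drumond Silva, Commun. Math. Phys. **334**, 367 (2015).
16. B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).
17. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 2001), Theorem 8.17.
18. M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985).
19. M. I. Weinstein, Commun. Pure Appl. Math. **39**, 51 (1986); M. Grillakis, J. Shatah, and W. Strauss, J. Funct. Anal. **94**, 308 (1990).
20. N. G. Vakhitov and A. A. Kolokolov, Radiophys. Quantum Electron. **16**, 783 (1973); S.-M. Chang, S. Gustafson, K. Nakanishi, and T.-P. Tsai, SIAM J. Math. Anal. **39**, 1070 (2007).

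---

Collapse prevents a uniform Kerr medium from holding a pulse together in both space and time [1]. A transverse lattice can stabilize such light bullets within a limited range of energies [2], and modulating the nonlinearity gives further control over solitons [3]. Ye, Kartashov, Hu, and Torner combined the two effects in a Bessel lattice [4]. Their computations showed that the maximum energy of stable bullets rises with the nonlinearity modulation and falls with the lattice depth. All the vortex bullets they examined were unstable. Rigorous stability results have since been obtained for ground states in harmonic waveguides and toroidal traps, with uniform nonlinearity [5,6].

Vortex bullets remain much harder to stabilize. In harmonic traps, stability domains were found for unit charge only [7]. Gaussian waveguides support robust bullets of unit charge [8], while higher charges eventually break up azimuthally [9]. For graded-index fibers, the evidence for charges one and two consists of the Vakhitov-Kolokolov (VK) criterion and simulations over finite distances [10]. Ring geometries are known to help in lower dimensions, both in cubic-quintic media [11] and in one-dimensional attractive condensates [12]. We know of no proof that Kerr bullets of high charge can be stable, and of no law for the largest energy that nonlinearity modulation permits.

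Here we supply both for deep lattices. We construct bullets with error bounds that stay uniform even when the nonlinearity vanishes at the lattice maximum. We then bound the energy of every stable fundamental bullet of the zero-order lattice, whichever branch it belongs to. Lastly we locate the instability threshold of vortex bullets in higher-order lattices. The reduction to a one-dimensional soliton follows the idea of [5,6]. The limiting problem for vortices is the known transverse instability of a line soliton on a cylinder [13,14].

With anomalous dispersion scaled to unity, the field obeys

$$
i\frac{\partial q}{\partial\xi}=-\frac12\left(\Delta_\perp+\frac{\partial^2}{\partial\tau^2}\right)q-g|q|^2q-pRq+\frac{\nu^2r^2}{2}q,
\qquad g=1-\sigma R,\quad R=J_n(2r).
\tag{1}
$$

Here $r,\phi$ are polar coordinates in the $(\eta,\zeta)$ plane. The model of [4] is the case $\nu=0$. The optional graded-index term, with fixed $\nu\ge0$, will be needed only for the nonlinear stability of vortices. Equation (1) is locally well posed in the space with squared norm $\|q\|_{H^1}^2+\nu^2\|rq\|^2$ [15], which we call the energy norm. It conserves

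$$
U=\int|q|^2,\qquad
H=\frac12\int\left[|\nabla q|^2+(\nu^2r^2-2pR)|q|^2-g|q|^4\right],\qquad
L_\xi=-i\int q^*\partial_\phi q,
\tag{2}
$$

where $\nabla$ includes $\partial_\tau$. Unlabelled norms and scalar products are those of $L^2$, with measure $2\pi r\,dr$ in the radial variable.

The function $R$ attains its global maximum $M$ at a single radius $\rho$. We allow $0\le\sigma\le1/M$, which is the whole range where the medium is nowhere defocusing, and put

$$
D=M-R,\qquad a=-R''(\rho),\qquad \omega=(ap)^{1/2}.
$$

Bullets have the form $q=w(r,\tau)\exp(im\phi+ib\xi)$. We treat two geometries together:

- *Core:* $n=m=\nu=0$. Here $\rho=0$, $M=1$, $a=2$, and we set $d=2$.
- *Ring:* $n\ge1$ and $m$ is any integer. Here $2\rho$ is the first positive zero of $J_n'$, $a=M(4-n^2/\rho^2)$, and we set $d=1$.

Throughout, $p$ is large. Unless stated otherwise, positive constants $c,C$ depend only on $n,m,\nu$. The symbol $o(1)$ refers to $p\to\infty$, uniformly in $\sigma$.

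We begin with the linear modes. Let $E_j$ be the bottom of the spectrum of

$$
h_j=-\frac12\left(\partial_r^2+\frac1r\partial_r\right)+\frac{j^2}{2r^2}+\frac{\nu^2r^2}{2}+pD .
\tag{3}
$$

It is nondecreasing in $|j|$. The potential $D$ has one nondegenerate zero and a positive limit at infinity. The harmonic approximation theorem [16] therefore gives the following for each fixed $j$. The number $E_j=O(\omega)$ is a simple eigenvalue, separated from the rest of the spectrum by a gap of order $\omega$. Its normalized eigenfunction $\psi_j\ge0$ differs by $o(1)$ in $L^2$ from the normalized Gaussian $G\propto\exp[-\omega(r-\rho)^2/2]$. In the core geometry the last assertion concerns $j=0$ only, and $E_1-E_0=\omega[1+o(1)]$.

In the ring geometry we need a finer formula. If $E_*$ is the lowest eigenvalue at $j=\nu=0$, then

$$
E_j=E_*+\frac{j^2}{2\rho^2}+\frac{\nu^2\rho^2}{2}+o(1).
\tag{4}
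$$

To prove it, take a smooth cutoff $\chi$ that equals one near $\rho$ and has compact support in $r>0$. Then $\langle\chi\psi_j,(h_j-E_j)\chi\psi_j\rangle=\|\chi'\psi_j\|^2/2=o(1)$, and $\chi\psi_j$ concentrates at $\rho$. Using it as a trial function for the operator with $j=\nu=0$ gives one inequality in (4). Exchanging the two operators gives the other.

When $\sigma M$ is close to one, the nonlinearity is far stronger in the tails of the mode than at its peak, so the tails must be controlled. Write $A=h_m-E_m$, $\psi=\psi_m$, and $\theta=1+\omega D$. We claim that if $(A+\lambda)u=F$ with $\lambda\ge0$, then

$$
\|\theta u\|\le C\left(\|u\|+\frac{\|F\|}{\omega}\right),\qquad
\sup\theta^{1/2}|u|\le C\omega^{d/4}\left(\|u\|+\frac{\|\theta F\|}{\omega}\right).
\tag{5}
$$

Since $D'^2\le CD$, we have $\theta'^2\le C\omega\theta$. Multiply the equation by $\theta u^*$, integrate, and take the real part. The derivative terms are at least $-\int\theta'^2|u|^2/(8\theta)\ge-C\omega\|u\|^2$. As $pD=\omega(\theta-1)/a$, we obtain

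$$
(\omega/a)\|\theta u\|^2\le\|\theta u\|\,(\|F\|+C\omega\|u\|),
$$

which is the first estimate.

For the second, Kato's inequality applied to $ue^{im\phi}$ gives $-\Delta_\perp|u|\le F_1$, where $F_1=2|F|+2E_m|u|$. By the local maximum estimate [17], $|u|$ at the center of a disc $B$ of radius $\ell$ is at most $C(\ell^{-1}\|u\|_{L^2(B)}+\ell\|F_1\|_{L^2(B)})$. Choose $\ell=\omega^{-1/2}$, so that $\theta$ varies by a bounded factor on $B$. At the center,

$$
\theta|u|\le C\omega^{1/2}\,\big\|\theta(|u|+|F|/\omega)\big\|_{L^2(B)} .
$$

This suffices for the core. For the ring we need to gain a factor $\omega^{-1/4}$. At $r\ge\rho/2$ it comes from radial symmetry, because $B$ has at least $c\omega^{1/2}$ disjoint rotated copies. At $r<\rho/2$ it comes from $\theta\ge c\omega$. This proves (5).

Taking $u=\psi$ in (5) gives $\|\theta\psi\|\le C$ and $\theta\psi^2\le C\omega^{d/2}$. The Gaussian obeys the same bounds. Moreover $g\le Cg_*\theta$, where $g_*=1-\sigma M+1/\omega$. Hence

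$$
\int g|\psi^4-G^4|\le Cg_*\omega^{d/2}\|\psi-G\|=o(1)\,g_*\omega^{d/2}.
$$

Evaluating the Gaussian integrals, we find the effective Kerr coefficient

$$
\gamma\equiv\int g\psi^4=[1+o(1)]\left(1-\sigma M+\frac{\sigma ad}{8\omega}\right)\times
\begin{cases}\omega/2\pi&\text{(core)},\\[2pt] (\omega/2\pi)^{1/2}/(2\pi\rho)&\text{(ring)}.\end{cases}
\tag{6}
$$

The factor in parentheses lies between $cg_*$ and $Cg_*$. Thus $\Gamma=g/\gamma$ satisfies $\Gamma\le C\omega^{-d/2}\theta$ for all admissible $\sigma$.

We can now construct the bullets. Put $b_{\rm co}=pM-E_m$, $b=b_{\rm co}+\kappa^2/2$, $\varepsilon=\kappa^2/\omega$, $t=\kappa\tau$, and $s=\operatorname{sech}t$. *There is $\varepsilon_0>0$, independent of $p$ and $\sigma$, such that for $0<\varepsilon\le\varepsilon_0$ Eq. (1) has a smooth family of bullets with*

$$
w=\kappa\gamma^{-1/2}W(r,t),\qquad \|W-\psi s\|_X\le C\varepsilon,\qquad
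U=\frac{2\kappa}{\gamma}[1+O(\varepsilon)],\qquad \frac{dU}{db}>0 .
\tag{7}
$$

The norms we use are $\|F\|_Z=\|\theta F\|+\|\theta\,\partial_tF\|$ and $\|F\|_X=\|F\|_Z+\sup\Gamma^{1/2}|F|$, on real functions even in $t$. The product rule gives $\|\Gamma W_1W_2W_3\|_Z\le C\prod_i\|W_i\|_X$. The bounds on $\psi$ give $\|\psi f\|_X\le C\|f\|_{H^1}$ for any $f(t)$.

With $K=(1-\partial_t^2)/2$, the stationary equation is $(\kappa^{-2}A+K)W=\Gamma W^3$. Let $Q$ be the projection orthogonal to $\psi$, and write $W=\psi f+y$ with $y=QW$. The equation becomes

$$
Kf=\langle\psi,\Gamma W^3\rangle,\qquad y=T\,\Gamma W^3,\qquad T=(\kappa^{-2}A+K)^{-1}Q .
\tag{8}
$$

After a Fourier transform in $t$, the operator $T$ acts as $\kappa^2(A+\lambda)^{-1}Q$ with $\lambda>0$. The spectral gap gives $\|(A+\lambda)^{-1}Q\|\le C/\omega$, and also $\|\theta QF\|\le C\|\theta F\|$. By (5), at each frequency,

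$$
\|\theta\,\widehat{TF}\|+\sup_r\Gamma^{1/2}|\widehat{TF}|\le C\varepsilon\|\theta\hat F\| .
$$

The frequency integral of $\|\theta\hat F\|$ is at most $C\|F\|_Z$. Together with Plancherel's theorem, this yields $\|TF\|_X\le C\varepsilon\|F\|_Z$.

For $\|f-s\|_{H^1}\le1$, the second equation in (8) is therefore a contraction on the unit ball of $X$. Its solution $y(f)$ has norm and Lipschitz constant $O(\varepsilon)$. Since $Ks=s^3$ and $\int\Gamma\psi^4=1$, the first equation, with $f=s+e$, reads

$$
(K-3s^2)e=3se^2+e^3+\langle\psi,\Gamma[(\psi f+y)^3-\psi^3f^3]\rangle .
$$

The last term has size and Lipschitz constant $O(\varepsilon)$ in $H^1$. The spectrum of $K-3s^2$ consists of the eigenvalue $-3/2$ with eigenfunction $s^2$, the eigenvalue $0$ with odd eigenfunction $s'$, and the interval $[1/2,\infty)$. This operator is thus invertible on even functions, and a second contraction gives $\|e\|_{H^1}\le C\varepsilon$. The formula for $U=\kappa\|W\|^2/\gamma$ follows, and the implicit function theorem gives smoothness in $\kappa$. We also obtain

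$$
P\equiv\Gamma W^2\le C,\qquad \langle\psi,P\psi\rangle=s^2+O(\varepsilon)\quad\text{uniformly in }t .
$$

To find the slope, write $\kappa\partial_\kappa W=\psi f_1+y_1$ and differentiate the stationary equation. Its two components are

$$
y_1=T[3P(\psi f_1+y_1)+2\kappa^{-2}AW],\qquad [K-3s^2+O(\varepsilon)]f_1=3\langle\psi,Py_1\rangle .
$$

Here $\|\kappa^{-2}AW\|\le\|\Gamma W^3\|\le C$. So $\|y_1\|\le C\varepsilon(1+\|f_1\|)$ and $\|f_1\|\le C\|y_1\|$, and both are $O(\varepsilon)$. Hence $dU/d\kappa=[2+O(\varepsilon)]/\gamma>0$, which completes the proof of (7).

We turn to stability. Add to $w$ the perturbation $u\exp(ik\phi+\delta\xi)+v^*\exp(-ik\phi+\delta^*\xi)$. For any real $\Omega$, the linearized equations can be written as

$$
z\begin{pmatrix}u\\-v\end{pmatrix}=
\begin{pmatrix}B_k-2P&-P\\-P&B_{-k}-2P\end{pmatrix}\begin{pmatrix}u\\v\end{pmatrix},
\qquad
B_k=\frac{h_{m+k}-E_m-\Omega k}{\kappa^2}+K,\qquad z=\frac{i\delta-\Omega k}{\kappa^2}.
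\tag{9}
$$

The parameter $\Omega$ is the angular velocity of a rotating frame. We call a bullet *linearly stable* if no integer $k$ gives an eigenvalue with $\operatorname{Re}\delta>0$. We call it *orbitally stable* if every input sufficiently close to it in the energy norm stays close for all $\xi$, up to a phase and a shift in $\tau$.

The basic estimate is the following. Let $j=m$ or, in the ring geometry, let $j$ range over a fixed finite set. For $u=\psi_jf+y$ with $y\perp\psi_j$, and for $\alpha=1$ or $3$,

$$
\langle u,[\kappa^{-2}(h_j-E_j)+K-\alpha P]u\rangle\ge
\langle f,(K-\alpha s^2)f\rangle-C(\varepsilon+\|\psi_j-\psi\|)\|f\|^2+\frac c\varepsilon\|y\|^2 .
\tag{10}
$$

Indeed, the gap contributes a positive multiple of $\|y\|^2/\varepsilon$. This absorbs $\alpha\langle y,Py\rangle$. It also absorbs the cross term, which is at most $C\|f\|\|y\|$, at the cost of $C\varepsilon\|f\|^2$.

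For $k=0$, put $L_-=B_0-P$ and $L_+=B_0-3P$. Then $L_-W=0$ and $L_+\partial_tW=0$. It is known that $K-s^2\ge c$ on functions orthogonal to $s$, and $K-3s^2\ge c$ on functions orthogonal to $s$ and $s'$ [18]. By (7), orthogonality of $u$ to $W$ or $\partial_tW$ implies that of $f$ to $s$ or $s'$, up to $O(\varepsilon)\|u\|$. After reducing $\varepsilon_0$, (10) gives

$$
L_-\ge c\ \text{ on }\{W\}^\perp,\qquad L_+\ge c\ \text{ on }\{W,\partial_tW\}^\perp .
\tag{11}
$$

In particular $W$ is the ground state of $L_-$, so it is positive for $r>0$. Also $L_+\ge0$ on $\{W\}^\perp$. Equation (9) now reads $z(u+v)=L_-(u-v)$ and $z(u-v)=L_+(u+v)$. If $z\ne0$, then $F=u+v$ is nonzero and orthogonal to $W$, and $z^2\langle F,L_-^{-1}F\rangle=\langle F,L_+F\rangle\ge0$. So $z$ is real, and perturbations with $k=0$ never grow exponentially.

For $k\ne0$ it is enough to find an $\Omega$ for which

$$
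B_{k}-3P\ge c_1,\qquad B_{-k}-3P\ge c_1,\qquad c_1>0 .
\tag{12}
$$

The matrix operator in (9) is then positive definite. Taking the scalar product with $(u,v)$ gives $z(\|u\|^2-\|v\|^2)>0$, so again $z$ is real.

More is true if (12) holds for all $k\ne0$ with the same $\Omega$ and $c_1$, and if either $\Omega=0$ or $|\Omega|<\nu$. The bullet is then orbitally stable, by the Lyapunov argument of [19], in which constants may depend on the bullet. The bullet is a critical point of the conserved functional $S=H+(b+\Omega m)U-\Omega L_\xi$. For $q=(w+\varrho)e^{im\phi}$ with $\varrho=\sum_k\varrho_ke^{ik\phi}$, the quadratic part of $S$ is at least a positive multiple of

$$
\langle\operatorname{Re}\varrho_0,L_+\operatorname{Re}\varrho_0\rangle+\langle\operatorname{Im}\varrho_0,L_-\operatorname{Im}\varrho_0\rangle+\sum_{k\ne0}\langle\varrho_k,(B_k-3P)\varrho_k\rangle .
$$

By (11) and (12), it controls $\|\varrho\|^2$ when $\varrho$ is orthogonal to $w$, $iw$, and $\partial_\tau w$ in the real scalar product. Let $N$ be the energy norm of the perturbation. Since $2\nu|L_\xi|\le\|\nabla q\|^2+\nu^2\|rq\|^2$, the quadratic part also exceeds $cN^2-C\|\varrho\|^2$. It therefore controls $N^2$ on the same subspace. The last two orthogonality conditions are arranged by the choice of phase and time shift. Conservation of $U$ gives $|\operatorname{Re}\langle w,\varrho\rangle|\le C[N(0)+N^2]$. Conservation of $S$ then gives $cN^2-CN^3\le CN(0)^2$. By continuity $N$ stays small, and the solution exists for all $\xi$.

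We now apply these results to the zero-order lattice. Let $U_{\max}$ be the supremum of the energies of all linearly stable fundamental bullets, meaning all positive solutions $w(r,\tau)\in H^1$, with any $b$. *There are absolute constants $p_0,c,C$ such that, for all $p\ge p_0$ and $0\le\sigma\le1$,*

$$
\frac{c\,p^{1/4}}{1+(1-\sigma)p^{1/2}}\le U_{\max}\le\frac{C\,p^{1/4}}{1+(1-\sigma)p^{1/2}} .
\tag{13}
$$

*Every energy below the lower bound is carried by an orbitally stable bullet.*

For the lower bound take $\Omega=0$. Then $B_k\ge(E_1-E_0)/\kappa^2\ge1/(2\varepsilon)$ for all $k\ne0$, so (12) holds once $\varepsilon_0$ is small enough. The whole family (7) is thus linearly and orbitally stable. Its energy increases from zero to at least $c\omega^{1/2}/\gamma$, and (6) gives the claim.

The upper bound cannot rely on (7), because it must cover strongly deformed bullets as well. We use instead the standard variational criterion [20]. Suppose that $\mathcal L_-\ge0$ is a Schrödinger operator with strictly positive essential spectrum, and that $\mathcal L_+$ differs from it by a bounded potential vanishing at infinity. If $\langle F,\mathcal L_+F\rangle<0$ for some $F\perp\ker\mathcal L_-$, then $\mathcal L_-\mathcal L_+$ has a negative eigenvalue. That eigenvalue is the minimum of $\langle F,\mathcal L_+F\rangle/\langle F,\mathcal L_-^{-1}F\rangle$ on $(\ker\mathcal L_-)^\perp$, and it gives an exponentially growing mode.

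Let $w$ be any linearly stable fundamental bullet, and set

$$
\mathcal L_-=-\tfrac12\nabla^2+b-pR-gw^2,\qquad \mathcal L_+=\mathcal L_--2gw^2 .
$$

The positive function $f(\tau)=\langle\psi,w\rangle$ satisfies $(b-b_{\rm co})f-f''/2>0$. A positive function on the line cannot be strictly concave, so $b>b_{\rm co}$. Thus $w$ is an isolated ground state of $\mathcal L_-$, and it decays exponentially. The criterion shows that $\mathcal L_+\ge0$ on $\{w\}^\perp$.

Choose the time origin so that $\int\tau w^2=0$. For each coordinate $x=\eta,\zeta,\tau$, the function $xw$ is orthogonal to $w$, and integration by parts gives $\langle xw,\mathcal L_-xw\rangle=U/2$. Therefore

$$
\int gx^2w^4\le U/4,\qquad x=\eta,\zeta,\tau .
\tag{14}
$$

The functions $\eta w$ and $\zeta w$ contain only the azimuthal harmonics $\pm1$, on which $\mathcal L_-+gw^2\ge E_1-E_0\ge\omega/2$. With (14), this gives $\int r^2w^2\le3U/\omega$. At least half of the energy therefore lies in $r\le r_1=(6/\omega)^{1/2}$.

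The derivatives $\partial_\eta w$ and $\partial_\zeta w$ are also orthogonal to $w$. Differentiating the stationary equation gives $\mathcal L_+\partial_xw=(pw-\sigma w^3)\partial_xR$. Using the Bessel equation $\Delta_\perp R=-4R$, we obtain

$$
0\le\sum_{x=\eta,\zeta}\langle\partial_xw,\mathcal L_+\partial_xw\rangle=\int R\,(2pw^2-\sigma w^4),
\qquad\text{so}\qquad \sigma\int Rw^4\le2pU .
\tag{15}
$$

By (14) and (15), the weight $\Lambda=g(r^2+\tau^2)+\sigma R/(2p)$ satisfies $\int\Lambda w^4\le7U/4$. This weight is nonnegative, since $R<0$ implies $r>1$ and $g>\sigma|R|$. For large $p$ and $r\le r_1$ we have $R\ge1/2$ and $g\ge1-\sigma+\sigma r^2/2$. There,

$$
\int\frac{d\tau}{\Lambda}=\pi\left[g^2r^2+\frac{\sigma gR}{2p}\right]^{-1/2}\le\frac{\pi}{r}\left[(1-\sigma)^2+\frac{\sigma^2}{8p}\right]^{-1/2}.
$$

The Cauchy-Schwarz inequality gives $(U/2)^2\le(7U/4)\int_{r\le r_1}\Lambda^{-1}$. Hence

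$$
U\le14\pi^2r_1\left[(1-\sigma)^2+\frac{\sigma^2}{8p}\right]^{-1/2}<\frac{285\,p^{1/4}}{[(1-\sigma)^2p+\sigma^2/8]^{1/2}},
\tag{16}
$$

which completes the proof of (13).

For fixed $\sigma<1$, the law (13) ultimately gives $U_{\max}$ of order $p^{-1/4}$. This agrees with the decrease computed in [4] at $\sigma=0.6$. That trend is not universal, however. For $\sigma$ near one, the bounds rise until $p=(1-\sigma)^{-2}$, where $U_{\max}$ is of order $(1-\sigma)^{-1/2}$. At $\sigma=1$ the maximum energy diverges as $p^{1/4}$, although the bullets that realize this order shrink as $p^{-1/4}$ in all three dimensions. The gain over the unmodulated medium is of order $p^{1/2}$, and no $\sigma\le1$ gives a higher order.

Finally, consider the higher-order lattices. Let $b_{\rm cr}$ be the infimum of the propagation constants at which the family (7) is linearly unstable, and let $U_{\rm cr}=U(b_{\rm cr})$. *For every $n\ge1$, every integer $m$, and every $\nu\ge0$, including $\nu=0$,*

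$$
b_{\rm cr}-b_{\rm co}=\frac{1+o(1)}{6\rho^2},\qquad
U_{\rm cr}=\frac{4\pi}{\sqrt3}\,\frac{(2\pi/\omega)^{1/2}}{1-\sigma M+\sigma a/(8\omega)}\,[1+o(1)] .
\tag{17}
$$

*If $m=0$ or $\nu>|m|/\rho^2$, the bullets with energies up to any fixed fraction, less than one, of $U_{\rm cr}$ are also orbitally stable for large $p$.*

Put $\kappa_c=1/(\sqrt3\rho)$. We first fix $\kappa_1<\kappa_c$ and prove stability for all $\kappa\le\kappa_1$. In this range $\varepsilon=o(1)$. By (4) and the monotonicity of $E_j$, there is a $k_0$, independent of $p$ and $\sigma$, such that

$$
E_{m\pm k}-E_m\ge\kappa_c^2(3\sup P+1)\qquad\text{for }|k|>k_0 .
$$

For these $k$, condition (12) holds with $\Omega=0$.

For the finitely many remaining $k\ne0$, we rotate with the vortex and take $\Omega=m/\rho^2$. The charge then cancels, since (4) gives $E_{m+k}-E_m-\Omega k=k^2/(2\rho^2)+o(1)$. Using (10) and $K-3s^2\ge-3/2$, we find

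$$
B_k-3P\ge\frac{k^2+o(1)}{2\rho^2\kappa^2}-\frac32-o(1)\ge\frac32\left(\frac{\kappa_c^2}{\kappa_1^2}-1\right)-o(1)>0 .
\tag{18}
$$

This proves linear stability for every $k$.

If $m=0$, the single value $\Omega=0$ has served for all $k$. If $\nu>|m|/\rho^2$, we can keep $\Omega=m/\rho^2$ for all $k$. Indeed, $j^2/(2r^2)+\nu^2r^2/2\ge\nu|j|$, so (4) gives $h_{m+k}-E_m-\Omega k\ge(\nu-|\Omega|)|k|-C$. After enlarging $k_0$, this yields (12) for $|k|>k_0$. Orbital stability follows in both cases.

It remains to prove instability for any fixed $\kappa>\kappa_c$ and large $p$. Take $k=1$ and $\Omega=m/\rho^2$, and write (9) as $\mathcal M(u,v)=z(u,v)$. The operator $\mathcal M$ is a bounded, relatively compact perturbation of the self-adjoint operator $\operatorname{diag}(B_1,-B_{-1})$. Its nonreal spectrum therefore consists of isolated eigenvalues.

Split off the subspace of pairs $(\psi_{m+1}f_1,\psi_{m-1}f_2)$. On its complement $B_{\pm1}\ge c/\varepsilon$, so for bounded $z$ the corresponding block of $\mathcal M-z$ has an inverse of norm $O(\varepsilon)$. The off-diagonal blocks are uniformly bounded. Eliminating the complement shows that $\mathcal M-z$ is invertible exactly when an analytic operator function $\mathcal S(z)$ is invertible, where

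$$
\mathcal S(z)=\mathcal M_0-z+o(1),\qquad
\mathcal M_0=\begin{pmatrix}K+\mu-2s^2&-s^2\\ s^2&-K-\mu+2s^2\end{pmatrix},\qquad \mu=\frac1{2\rho^2\kappa^2}<\frac32 .
$$

The error is small in operator norm.

Now $K+\mu-s^2$ is positive definite, while $K+\mu-3s^2$ has the negative eigenvalue $\mu-3/2$. By the variational criterion, $\mathcal M_0$ has an isolated eigenvalue $z_0$ on the positive imaginary axis. This is the instability of [13]. Surround $z_0$ by a small circle in the upper half-plane. If $\mathcal S$ were invertible everywhere inside it, the contour integral of $\mathcal S^{-1}$ would vanish. But that integral converges to the integral of $(\mathcal M_0-z)^{-1}$, which is a nonzero multiple of the spectral projection at $z_0$. Thus, for large $p$, $\mathcal M$ has an eigenvalue with $\operatorname{Re}\delta=\kappa^2\operatorname{Im}z>0$. The first instability therefore occurs at $\kappa=\kappa_c+o(1)$, and (6) and (7) give (17).

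To leading order, the threshold (17) does not depend on the charge. The instability sets in while $dU/db>0$, so the VK criterion misses it. At $\sigma=1/M$ the critical energy grows as $p^{1/4}$. Any prescribed charge and energy are therefore carried by a linearly stable bullet in a sufficiently deep lattice, with a Kerr coefficient that stays bounded and nowhere negative. The limiting stability window in $b$ is narrow, about $0.20$ for $n=1$ and $0.07$ for $n=2$, which may be why it was not seen in [4].

These results have limits. We have not estimated the required lattice depth, which depends on the charge, so we make no claim about the particular depths simulated in [4]. The constants in (13) are not optimized. For vortices at $\nu=0$ we have proved linear stability only.

To conclude, we have found the maximum energy of stable fundamental bullets in a deep zero-order Bessel lattice, up to constant factors and for all $0\le\sigma\le1$. Deep higher-order lattices support stable bullets of any topological charge, up to an explicit threshold. In both geometries, letting the nonlinearity vanish at the lattice maximum changes the dependence of the attainable energy on the depth from $p^{-1/4}$ to $p^{1/4}$.
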